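# The optimal approximation factor in density estimation for every f-divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet, Kane and Moran asked for which $f$-divergences every finite class of distributions can be learned agnostically with a constant approximation factor. We answer this question, and give a variational formula for the optimal factor for every $f$, for both proper and improper learners. For squared Hellinger distance the optimal factors are $2+\sqrt2$ and $2$. The first value also closes the known gap for robust Hellinger testing. For bounded divergences, the optimal factors are attained with a sample size logarithmic in the size of the class.

## 1. Problem and results

Let $f:(0,\infty)\to\mathbb R$ be convex with $f(1)=0$. Put $f_0=f(0+)$, $f_\infty=\lim_{z\to\infty}f(z)/z$, and
$$d(z,a)=af(z/a),\qquad d(0,a)=f_0a,\qquad d(z,0)=f_\infty z,\qquad d(0,0)=0.$$
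The $f$-divergence is $D(P,Q)=\int d(p,q)$, where $p,q$ are densities for any dominating measure. We identify distributions with their densities when convenient. Call $f$ *bounded* if $f_0$ and $f_\infty$ are finite.

We assume that $f$ is not affine near $1$, so that $D(P,Q)=0$ only if $P=Q$. The end of Section 3 shows that the remaining non-affine $f$ admit no constant factor.

A learner knows $\mathcal Q=\{Q_1,\dots,Q_M\}$ and sees $n$ independent samples from an arbitrary unknown $P$. Write $\mathrm{opt}=\min_jD(P,Q_j)$. The class is *$\alpha$-learnable* if, for all $\varepsilon,\delta>0$, some learner with $n$ independent of $P$ outputs $\hat Q$ such that
$$D(P,\hat Q)\le\alpha\cdot\mathrm{opt}+\varepsilon\quad\text{with probability at least }1-\delta .$$
The learner is *proper* if $\hat Q\in\mathcal Q$. A *constant factor* is one that works for all finite $\mathcal Q$.

### Previous results

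**Total variation.** Yatracos [20] obtained the proper factor 3. Bousquet, Kane and Moran [7] proved it optimal and obtained the improper factor 2, which is optimal by [10]. After [6], the optimal sample size for factor 2 was obtained in [2, 12].

**General $f$.** The open problems of [7] include: "Is there a natural characterization of all $f$-divergences for which every finite $\mathcal Q$ can be $\alpha$-learned for some constant $\alpha<\infty$?" For Kullback–Leibler divergence, the improper factor 1 is classical [8, 19].

**Hellinger distance.** Let $h^2(P,Q)=1-\int\sqrt{pq}$. Robust tests and $\rho$-estimators give non-sharp factors for $h^2$ [3, 4, 17]. Even for $M=2$, the optimal proper factor was only known to lie in $[2+\sqrt2,\,3+2\sqrt2]$. The upper bound is due to Baraud [3], and the lower bound to Modak, Balakrishnan and Suresh [15]. The total variation method rests on the triangle inequality, and its direct analogue for $h^2$ would give only 4 (improper) and 9 (proper).

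### New results

A *version* of $f$ is a nonnegative function $f(z)+c(z-1)$. All versions define the same $D$, and there is only one if $f$ is differentiable at 1. A *unit variable* is a random variable with mean 1 and finitely many values, all positive. For a version and $\alpha\ge1$, consider
$$\mathbb E\,d(Z,1)\le\alpha\,\mathbb E\,d(Z,a),\tag{I$_\alpha$}$$
$$\sum_{i=1}^k\mathbb E\,d(Z_i,a_{i+1})\le\alpha\sum_{i=1}^k\mathbb E\,d(Z_i,a_i),\qquad a_{k+1}=a_1.\tag{P$_\alpha$}$$
These are required for all unit variables, all positive $a,a_i$, and all $k$.

Let $\kappa(f)$ be the least $\alpha$ for which some version satisfies (I$_\alpha$). For bounded $f$, define $\kappa_p(f)$ likewise from (P$_\alpha$). For unbounded $f$, set $\kappa_p(f)=\infty$. Finite infima are attained because the versions form a compact family.

**Theorem 1 (optimal factors).** Let $1\le\alpha<\infty$. Every finite class is $\alpha$-learnable if and only if $\alpha\ge\kappa(f)$. Every finite class is properly $\alpha$-learnable if and only if $\alpha\ge\kappa_p(f)$.

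For bounded $f$, $O_f(\varepsilon^{-2}\log(M/\delta))$ samples suffice in both cases. For unbounded $f$ with $\kappa(f)<\infty$, $\mathrm{poly}(M,1/\varepsilon,\log(1/\delta))$ samples suffice.

**Theorem 2 (characterization).** We have $\kappa(f)<\infty$ if and only if $f_0<\infty$ and, for some version and some $C$,
$$\max_\pm f(1\pm2t)\le C\min_\pm f(1\pm t)\quad\text{for all small }t>0,\tag{L}$$
$$\frac{f(az)}{az}\le C\Big(\frac{f(z)}z+a\Big)\quad\text{for all }a,z\ge1.\tag{T}$$
We have $\kappa_p(f)<\infty$ if and only if $f$ is bounded and some version satisfies (L).

Condition (L) holds if $0<f''(1)<\infty$ or if $f$ has a corner at 1. Condition (T) allows growth like $z\log^kz$ and excludes growth like $z^{1+\beta}$ with $\beta>0$.

**Corollary 3.** The optimal factors are as follows.

| Divergence | Improper | Proper |
|---|---|---|
| Squared Hellinger | $2$ | $2+\sqrt2$ |
| $1-\int p^\beta q^{1-\beta}$, $0<\beta<1$ | $1/\beta$ | $1/(1-2^{-\beta})$ |
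| Jensen–Shannon, Le Cam | $2$ | finite |
| Kullback–Leibler | $1$ (known) | $\infty$ |
| Pearson $\chi^2$, reverse Kullback–Leibler | $\infty$ | $\infty$ |

Below, $M\ge2$, $n\ge3$ and $\delta\le1/2$. Constants $C,c>0$ depend only on $f$ and may change from line to line.

**Theorem 4 (fast rates).** Each bound below is achieved by some learner with probability at least $1-\delta$.

(a) Suppose $f(z)\asymp(\sqrt z-1)^2$, and fix $0<\gamma\le1$. Then
$$D(P,\hat Q)\le(\kappa(f)+\gamma)\,\mathrm{opt}+\frac{C\log(M/\delta)}{\gamma n}.$$
A proper learner achieves the same bound with $\kappa_p$ in place of $\kappa$.

(b) For an improper learner,
$$h(P,\hat Q)\le\sqrt2\,\min_jh(P,Q_j)+C\sqrt{\frac{\log(M/\delta)+\log\log n}n}.$$

(c) For a proper learner,
$$h(P,\hat Q)\le\sqrt{2+\sqrt2}\,\min_jh(P,Q_j)+C\sqrt{\frac{\log(M/\delta)}n}.$$

The remainder in (c) has optimal order even when $P\in\mathcal Q$, by $\mathrm{TV}\le\sqrt2\,h$ and the standard lower bound for total variation [12, §1.1]. We do not know whether the $\log\log n$ in (b) is needed, and we make no claims about running time.

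### Method

Our proper learner is a minimum disparity estimator, similar in form to those used by Hooker [11], following Beran [5] and Lindsay [14]. There one minimizes an average of disparities to pilot density estimates. A bounded residual adjustment function then linearizes the criterion in the pilot, which reduces the error to a linear statistic.

In our setting no pilot can approximate $P$. A similar linearization shows that it need not: it only has to predict the means of finitely many scores. We derive the best scores, and the disparity to minimize, from (I$_\alpha$) and (P$_\alpha$). We build the pilots by defensive forecasting [18]. Multiplicative weights with one sample per round were used for total variation in [2, 12].

From now on $f$ denotes a version. Then $d$ is nonnegative, jointly convex, homogeneous, lower semicontinuous, and zero on the diagonal. Hence $d$ is subadditive, and is nondecreasing as either argument moves away from the other. In particular, $d(z,a)\le f_\infty z+f_0a$.

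For bounded $f$, both conditions extend by continuity to zero values of $Z$ and $a$. Also, (P$_\alpha$) implies (I$_\alpha$): use the cycle $(a,1)$ with $Z_2\equiv1$.

## 2. The two constants

### Proof of Theorem 2

**Necessity.** Assume (I$_\alpha$). Take $a=1/(2\alpha)$, $z<a$, and $Z$ uniform on $\{z,2-z\}$. This gives $f(z)\le f(z)/2+\alpha d(2,a)$. So $f_0<\infty$, and (I$_\alpha$) extends to $Z\ge0$.

For $a,z\ge1$, let $Z=az$ with probability $1/(az)$, and $Z=0$ otherwise. Then $f(az)/(az)\le\alpha(f(z)/z+f_0a)$, which gives (T).

Put $F(t)=\max_\pm f(1\pm t)$. For small $t$ of either sign, take $a=1+t$ and two choices of $Z$:

- If $Z=1+3t$ with probability $1/4$ and $Z=1-t$ otherwise, we get $f(1+3t)\le8\alpha F(5t/2)$. So $F(3t)\le8\alpha F(5t/2)$, and iterating gives $F(2t)\le CF(t)$.
- If $Z$ is uniform on $\{1\pm t\}$, we get $F(t)\le2\alpha f(1-3t)$.

Together these give (L). Necessity in the proper case follows because (P$_\alpha$) implies (I$_\alpha$).

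**Sufficiency.** Since $f$ is not affine near 1, (L) implies that $f>0$ away from 1. It also gives $f(1+u)\le Cf(1+v)$ for small $v$ and $|u|\le4|v|$. We claim that
$$f(z)\le C\,[\,d(z,a)+(1+z)\,d(1,a)\,].\tag{1}$$

- *Case $a\ge2$.* Here $d(1,a)\ge af(1/2)$. By (T), $f(z)\le C(d(z,a)+za)$ for $z\ge a$, and $f(z)\le f_0+Cz^2\le f_0+Cza$ for $z\le a$.
- *Case $a\le2$, $z\ge4$.* Here $d(z,a)\ge d(z,2)\ge zf(2)/2$, and (T) gives $f(z)\le C(d(z,2)+z)$.
- *Case $a\le2$, $z\le4$.* Outside a neighbourhood of $(1,1)$, the bracket is bounded below and $f(z)$ is bounded above. Inside it, use (L) and $|z-1|\le4\max(|z/a-1|,|1/a-1|)$.

Jensen's inequality gives $d(1,a)\le\mathbb E\,d(Z,a)$. Taking expectations in (1) therefore proves (I$_{3C}$).

Now let $f$ be bounded and satisfy (L). Then (T) is automatic, and
$$d(z,b)\le C\,[f(z)+d(1,b)].$$
Near $(1,1)$ this follows from (L). Elsewhere the bracket is at least $c(1+z+b)$, while $d(z,b)\le C(z+b)$. Hence
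$$\mathbb E\,d(Z_i,a_{i+1})\le C\,[\mathbb E\,d(Z_i,a_i)+\mathbb E\,d(Z_{i+1},a_{i+1})].$$
Summing over $i$ proves $\kappa_p<\infty$. ∎

### Proof of Corollary 3, given Theorem 1

Let $d(z,a)=\beta z+(1-\beta)a-z^\beta a^{1-\beta}$. The case $\beta=1/2$ is $h^2$. The number $m=\mathbb EZ^\beta$ ranges over $(0,1]$, and
$$\mathbb E\,d(Z,1)=1-m,\qquad\min_a\mathbb E\,d(Z,a)=\beta(1-m^{1/\beta}).$$
The ratio is at most $1/\beta$ and tends to $1/\beta$ as $m\to0$. So $\kappa=1/\beta$.

In (P$_\alpha$) with $\alpha>1$, the left side minus the right side is
$$\sum_i\big[-\beta(\alpha-1)-(1-\beta)(\alpha-1)a_i+(\alpha m_i-m_{i-1})a_i^{1-\beta}\big].$$
Its supremum over the $a_i$ is
$$\beta(\alpha-1)\sum_i\Big[\Big(\frac{(\alpha m_i-m_{i-1})_+}{\alpha-1}\Big)^{1/\beta}-1\Big].$$
This is convex in $(m_i)$, so we may take all $m_i\in\{0,1\}$. The steps $1\to1$, $0\to0$, $1\to0$ and $0\to1$ contribute $0$, $-1$, $-1$ and $(\alpha/(\alpha-1))^{1/\beta}-1$ to the last sum. In a cycle, the last two kinds occur equally often. So (P$_\alpha$) holds exactly when $\alpha/(\alpha-1)\le2^\beta$, that is, when $\alpha\ge1/(1-2^{-\beta})$.

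For Le Cam and Jensen–Shannon, $d(z,a)$ is a constant multiple of $\int_0^\infty(e_t(z)-e_t(a))^2dt$, with $e_t(z)=ze^{-tz}$ and $e_t(z)=e^{-tz}/t$ respectively. So $d$ is a squared Hilbert distance. For an independent copy $Z'$ of $Z$, Jensen's inequality and the variance identity give
$$\mathbb E\,d(Z,1)\le\mathbb E\,d(Z,Z')\le2\,\mathbb E\,d(Z,a).$$
Taking $a=0$ and $Z\in\{0,K\}$ with $K\to\infty$ gives the ratio $(f_0+f_\infty)/f_\infty=2$.

For Kullback–Leibler, $\mathbb E\,d(Z,a)-\mathbb E\,d(Z,1)=a-1-\log a\ge0$. The other entries follow from Theorem 2. ∎

## 3. Lower bounds

**Hidden densities.** We use a birthday argument, as in [1, 7, 10]. Partition $[0,1)$ into finitely many intervals $I_l$, each with a unit variable $Z_l$. Let $\zeta_l$ be a 1-periodic step function whose law on $[0,1)$ is that of $Z_l$. Split each $I_l$ into $K$ equal cells. On a cell $[u,u+w)\subset I_l$, set
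$$p(x)=\zeta_l\big((x-u)/w+U\big),$$
with an independent uniform shift $U$ for each cell.

Every realization of $p$ is a density. If $q=a_l$ on $I_l$, then
$$D(p,q)=\sum_l|I_l|\,\mathbb E\,d(Z_l,a_l).$$
Also, $\mathbb E\prod_{i\le n}p(x_i)=1$ when the $x_i$ lie in distinct cells. So the law of the sample, averaged over the shifts, is within $n^2/K$ in total variation of the uniform law.

**Separation.** Let $\alpha$ be below the claimed threshold, with $f$ bounded in the proper case. Increasing $\alpha$ slightly, assume $\alpha>1$. Fix any version. For an instance of (I$_\alpha$) or (P$_\alpha$), let $e$ be its left side minus its right side. Let $m=a-1$ or $m=\sum_i(a_i-1)$ respectively.

We claim that there are two instances and $\theta\in(0,1)$ with
$$\theta m+(1-\theta)m'=0,\qquad\theta e+(1-\theta)e'>0.\tag{2}$$
Otherwise $e\le0$ whenever $m=0$, and $\sup_{m>0}e/m\le\inf_{m<0}e/m$. So some real $v$ has $e\le vm$ for all instances. Add $v(a-z)/\alpha$ to $d(z,a)$ in the improper case, or $v(a-z)/(\alpha-1)$ in the proper case. This changes $e$ to $e-vm\le0$. Taking $Z\equiv1$ (and $k=1$) shows that the new $d$ is nonnegative. So a version satisfies the condition, a contradiction.

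**Improper learners.** Use two intervals of lengths $\theta$ and $1-\theta$. Let $q_0\equiv1$, let $q_1$ take the values $a,a'$ on them, and let $p$ hide $Z,Z'$. By (2), $q_1$ is a density and $D(p,q_0)=\alpha D(p,q_1)+\Delta$ for a fixed $\Delta>0$.

Suppose $\{q_0,q_1\}$ is $\alpha$-learnable, and take $\delta=1/4$. On uniform samples, $D(q_0,\hat Q)\le\varepsilon$ with probability at least $3/4$. For large $K$, this event has probability at least $1/2$ under some realization of $p$.

On this event, $\mathrm{TV}(q_0,\hat Q)=o(1)$ as $\varepsilon\to0$. Indeed, Jensen's inequality reduces this to two-point spaces, where it follows from compactness and lower semicontinuity. By convexity, $d(z,b)\ge d(z,1)-O(|b-1|)$ for each of the finitely many values $z$ of $p$. Therefore
$$D(p,\hat Q)\ge\alpha D(p,q_1)+\Delta-o(1).$$
For small $\varepsilon$ this contradicts learnability.

**Proper learners.** Repeating a cycle multiplies $(m,e)$ by a positive integer. So we may assume that the two cycles in (2) have the same length $k$.

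Split each of the two intervals into $k$ equal parts, indexed modulo $k$. On the two parts with index $i$, let $q_j$ equal $a_{i+j}$ and $a'_{i+j}$, and let $p_j$ hide $Z_{i+j}$ and $Z'_{i+j}$. Then each $q_j$ is a density, and
$$D(p_j,q_{j+1})=\alpha D(p_j,q_j)+\Delta$$
for a fixed $\Delta>0$. On uniform samples, a proper learner outputs some $q_{j+1}$ with probability at least $1/k$. For large $K$, it does so with probability at least $1/(2k)$ under some realization of $p_j$. So it fails when $\varepsilon<\Delta$ and $\delta<1/(2k)$.

It remains to treat unbounded $f$. If $f_0=\infty$, then $\kappa=\infty$ and the improper bound applies. If $f_\infty=\infty$, let $Q_j$ be uniform on $\{0,j\}$ for $j=1,2$. Let $P_j$ put mass $\theta$ on $j$ and the rest on $0$. Then $D(P_j,Q_j)<\infty=D(P_j,Q_{3-j})$, while $P_1$ and $P_2$ become indistinguishable as $\theta\to0$. This proves the lower bounds of Theorem 1.

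**The excluded $f$.** Suppose $f\not\equiv0$ vanishes exactly on an interval $J$ with endpoints $l<1<u$. Fix a small $t>0$. Let $q_1$ take the values $1+t,1-t$ on the two halves of $[0,1)$, and let $q_2$ be its mirror image.

Choose unit variables $Z_\pm$ with values in $(1\pm t)J$. Require $Z_+$ to take the value $u(1+t)$ if $u<\infty$, and $Z_-$ to take the value $l(1-t)$ if $l>0$. Let $p_j$ hide $Z_\pm$ where $q_j=1\pm t$. Then $\mathrm{opt}=0$.

For a small $c>0$, every distribution $Q$, with absolutely continuous part $q$, satisfies one of the following:

- $u<\infty$, and $q\le1+t/2$ on a set of measure $c$;
- $l>0$, and $q\ge1-t/2$ on a set of measure $c$;
- $l>0$, and $Q$ puts mass at least $t/2$ on a set of measure below $c$.

In the first two cases, $\int\mathbb E\min\{1,d(p_j,q)\}\ge c'$ for some $j$ and a fixed $c'>0$. In the third, Jensen's inequality gives $D(p_j,Q)\ge c'$. Conditioning on the sample leaves the shifts of unsampled cells uniform. So for large $K$, any learner has $\mathbb E\min\{1,D(p_j,\hat Q)\}\ge c'/4$ for some $j$. No factor $\alpha$ is possible.

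## 4. Calibrated pilots

Take $\mu=\sum_jQ_j$, with densities $0\le q_j\le1$. Write $Pg=\int g\,dP$.

A *score* is a real measurable function $\sigma(x,r)$, $r>0$, that is nonincreasing in $r$ and tends to a constant as $r\to\infty$, uniformly in $x$. An *admissible value* at $(x,r)$ is any number between the one-sided limits in $r$. At $r=0$ or $r=\infty$, it is the single one-sided limit.

**Lemma 5.** Given scores $\sigma_1,\dots,\sigma_N$ and weights $w_i>0$, there are a probability density $r$ and bounded admissible values $\sigma_i(x)$ at $(x,r(x))$ such that the functions
$$g_i(x)=\sigma_i(x)-\int\sigma_i\,r\,d\mu$$
satisfy $\sum_iw_ig_i(x)\le0$ for every $x$.

*Proof.* Let $S=\sum_iw_i\sigma_i$, with limit $\tau_0$ as $r\to\infty$. With $\sup\emptyset=0$, put
$$r^+_\tau(x)=\sup\{r:S(x,r)\ge\tau\},\qquad r^-_\tau(x)=\sup\{r:S(x,r)>\tau\}.$$
The function $r^+_\tau$ is infinite for $\tau=\tau_0$, bounded for $\tau>\tau_0$, and decreases to 0 as $\tau\to\infty$. It is left-continuous in $\tau$, with right limit $r^-_\tau$.

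Take $\tau=\sup\{\tau':\int r^+_{\tau'}d\mu\ge1\}$. Monotone and dominated convergence give $\int r_\tau^-d\mu\le1\le\int r_\tau^+d\mu$. Choose $u\in[0,\infty]$ so that $r=\min(r^+_\tau,r^-_\tau+u)$ integrates to 1.

Where $r(x)>0$, the number $\tau$ is an admissible value of $S$. Interpolate the one-sided limits of all the $\sigma_i$ with a common coefficient so that $\sum_iw_i\sigma_i(x)=\tau$. Where $r(x)=0$, we have $S(x,0+)\le\tau$. Since every score is bounded below, the chosen values are bounded. Finally, $\sum_iw_i\int\sigma_ir\,d\mu=\tau$, which gives the claim. ∎

The next lemma uses the product update of [9], with one learning rate per score as in [13]. Put $\lambda=\log(N^2/\delta)/n$.

**Lemma 6.** Suppose each score takes values in an interval of length $R$, and let $0<\eta_i\le1/(2R)$. From $n$ samples one can construct densities $r_1,\dots,r_n$, with associated functions $g_{t,i}$ as in Lemma 5, such that with probability at least $1-\delta$, for all $i$,
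$$\frac1n\sum_tPg_{t,i}\le\frac{2\eta_i}n\sum_tPg_{t,i}^2+\frac\lambda{\eta_i}.\tag{3}$$

*Proof.* Start with $w_{1,i}=1$. In round $t$, apply Lemma 5 with the weights $\eta_iw_{t,i}$. Then observe $X_t$ and set
$$w_{t+1,i}=w_{t,i}\big(1+\eta_ig_{t,i}(X_t)\big).$$
The total weight never increases, so $w_{n+1,i}\le N$. Since $(1+y)^{-1}\le1-y+2y^2$ for $y\ge-1/2$, the process
$$w_{t+1,i}^{-1}\exp\sum_{u\le t}\big(\eta_iPg_{u,i}-2\eta_i^2Pg_{u,i}^2\big)$$
is a supermartingale starting at 1. By Markov's inequality and a union bound, with probability at least $1-\delta$ all $N$ final values are at most $N/\delta$. Taking logarithms gives (3). ∎

## 5. The improper learner

Let $f$ satisfy (I$_\alpha$). By Section 2, $0<f_0<\infty$. For $a>0$, put $\varphi_a(z)=f(z)-\alpha d(z,a)$ and
$$s_-(a)=\sup_{z>1}\frac{\varphi_a(z)}{z-1},\qquad s_+(a)=\inf_{0<z<1}\frac{\varphi_a(z)}{z-1}.$$
Applying (I$_\alpha$) to two-valued $Z$ gives $s_-\le s_+$. Every $s\in[s_-(a),s_+(a)]$ satisfies $\varphi_a(z)\le s(z-1)$ for all $z\ge0$. Convexity of $f$ gives $s_-\le f_\infty$ and $s_+\ge-f_0$. Hence
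$$s(a)=\begin{cases}\max(s_-(a),-f_0),&a<1,\\ \min(s_+(a),f_\infty),&a\ge1\end{cases}$$
lies in $[s_-(a),s_+(a)]$.

By the monotonicity of $d$, the function $s_-$ is nonpositive and nondecreasing on $(0,1)$, and $s_+$ is nonnegative and nondecreasing on $[1,\infty)$. So $s$ is nondecreasing. Set $s(0)=s(0+)$. Letting $z\to0$ in the definition of $s_+$ gives
$$-f_0\le s(a)\le\min(f_\infty,\alpha f_0a).\tag{4}$$

Use the $M$ scores $\sigma_k(x,r)=s(q_k(x)/r)$. By homogeneity and passage to limits, every admissible value at $r\in[0,\infty)$ satisfies
$$d(z,r)\le\alpha\,d(z,q_k)+\sigma_k\cdot(z-r)\qquad\text{for all }z\ge0.\tag{5}$$
Take $z$ to be the density of the absolutely continuous part of $P$, and integrate. This gives
$$D(P,r_t)\le\alpha D(P,Q_k)+Pg_{t,k}.\tag{6}$$
The singular part of $P$ causes no difficulty. If $f_\infty<\infty$, letting $z\to\infty$ in (5) shows that all values of the score satisfy $f_\infty\le\alpha f_\infty+\sigma_k$, which we integrate against the singular part. If $f_\infty=\infty$, a nonzero singular part makes the right side of (6) infinite.

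**The learner outputs $\hat Q=\frac1n\sum_tr_t$.** By convexity,
$$D(P,\hat Q)\le\bar D:=\frac1n\sum_tD(P,r_t).$$

For bounded $f$, apply Lemma 6 with $R=f_0+f_\infty$ and $\eta_i=\sqrt\lambda/R$, assuming $\lambda\le1/4$. Then (6) gives $\bar D\le\alpha\,\mathrm{opt}+3R\sqrt\lambda$, as required.

For unbounded $f$, (4) still gives $g_{t,k}\ge-b$, where $b=(1+\alpha)f_0$. Run the same update with $\eta=n^{-3/4}/(2b)$, but apply Lemma 5 to the weights $w_{t,k}+\gamma$, where $\gamma=n^{-1/4}$.

The total weight now grows by at most $\eta\gamma Mb$ per round, so it stays at most $3M/2$. From $\sum_k(w_{t,k}+\gamma)g_{t,k}\le0$ we get $|g_{t,k}|\le3bM/\gamma$. The supermartingale argument needs only $\eta g_{t,k}\ge-1/2$. So with probability at least $1-\delta$, for all $k$,
$$\frac1n\sum_tPg_{t,k}\le\big(9bM^2+2b\log(2M^2/\delta)\big)n^{-1/4}.$$
With (6), this proves the improper part of Theorem 1.

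## 6. The proper learner

Let $f$ be bounded and satisfy (P$_\alpha$). By Section 2, $f_0,f_\infty>0$. For $a,b\ge0$, put
$$\varphi_{b,a}(z)=d(z,b)-\alpha d(z,a),\qquad G(b,a)=\sup_Z\mathbb E\,\varphi_{b,a}(Z),$$
where $Z$ ranges over unit variables, with zero values allowed. Condition (P$_\alpha$) says that $G$ has nonpositive sum around every cycle.

Subadditivity, together with two-valued $Z$ whose positive value tends to infinity, shows that
$$G(b,0)=f_0b+(1-\alpha)f_\infty.$$
Also $G(0,1)\ge f_\infty$. The cycle $(0,1)$ therefore forces $\alpha\ge2$.

**Step 1: bounded slopes.** The concave envelope of $\varphi_{b,a}$ can have unbounded slope, so we truncate it. Choose $B_0\ge0$ such that $f(z)\ge\frac34f_0-B_0z$ for all $z$. Set
$$K=2\alpha(f_\infty+B_0)/f_0,\qquad B=f_\infty+\alpha f_0K,$$
and define
$$H(r;b,a)=\sup\big\{\mathbb E\,\varphi_{b,a}(Y)-B(\mathbb EY-r):\ Y\ge0\text{ finitely valued},\ \mathbb EY\ge r\big\}.$$

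Directly from the definition, $H$ is homogeneous, lower semicontinuous in $(b,a)$, and concave in $r$ with slope at most $B$. It lies above $\varphi_{b,a}$, and below every affine majorant of $\varphi_{b,a}$ with slope at most $B$. In particular,
$$H(r;b,a)\le f_0b-\tfrac32f_0a+(f_\infty+\alpha B_0)r.\tag{7}$$

**Step 2: truncation creates no positive cycle.** Write $a'=a\mathbf 1\{a\le K\}$. We claim that
$$H(1;b,a)\le G(b',a')+f_0(b-b')-f_0(a-a').\tag{8}$$

Suppose $a\le K$. The concave envelope of $\varphi_{b,a}$ equals $f_0b-\alpha f_0a$ at 0, and equals $G(b,a)\le f_0b+f_\infty$ at 1. So a supporting line at 1 has slope at most $f_\infty+\alpha f_0a\le B$. Hence $H(1;b,a)\le G(b,a)$, and subadditivity of $d$ gives (8).

Suppose $a>K$. The right side of (8) equals $f_0b-f_0a+(1-\alpha)f_\infty$. Now (8) follows from (7) and the choice of $K$.

The correction terms in (8) cancel around a cycle. So $H(1;\cdot,\cdot)$ has nonpositive cycle sums.

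**Step 3: the disparity.** Following Rockafellar's construction of a potential [16], put
$$\Phi(b)=\sup\Big\{\sum_{i=0}^{m-1}H(1;a_i,a_{i+1}):\ m\ge1,\ a_0=b,\ a_m=1\Big\}.$$
This function is lower semicontinuous. The one-step chain gives $\Phi(b)\ge d(1,b)$. Closing a chain into a cycle gives $\Phi(b)\le-H(1;1,b)\le\alpha d(1,b)$. Prepending a step gives $H(1;b,a)\le\Phi(b)-\Phi(a)$.

Set $\Phi(r,b)=r\Phi(b/r)$ and $\Phi(0,b)=f_0b$. By homogeneity, and by (7) when $r=0$,
$$d(r,b)\le\Phi(r,b)\le\alpha d(r,b),\qquad H(r;b,a)\le\Phi(r,b)-\Phi(r,a).\tag{9}$$

**Step 4: the scores.** Let $\sigma_{jk}(x,r)$ be the right derivative in $r$ of $H(r;q_j(x),q_k(x))$. Put $s_\infty=(1-\alpha)f_\infty$.

As $z\to\infty$, $\varphi_{b,a}(z)/z\to s_\infty$ uniformly over $a,b\in[0,1]$. Since $H$ is a concave majorant, $s_\infty\le\sigma_{jk}\le B$. For each small $\epsilon>0$, the affine-majorant property gives $H(r)\le(s_\infty+\epsilon)r+C_\epsilon$. Also $H(0)\ge-\alpha f_0$ and $\sigma_{jk}\le(H(r)-H(0))/r$. So $\sigma_{jk}\to s_\infty$ uniformly, and $\sigma_{jk}$ is a score.

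By concavity and (9), every admissible value at $r\in[0,\infty)$ satisfies, for all $z\ge0$,
$$d(z,q_j)-\alpha d(z,q_k)\le\Phi(r,q_j)-\Phi(r,q_k)+\sigma_{jk}\cdot(z-r).\tag{10}$$

Apply Lemma 6 to these $M^2$ scores. **The learner outputs the minimum disparity estimator**
$$\hat\jmath\in\arg\min_j\ \frac1n\sum_t\int\Phi(r_t,q_j)\,d\mu .$$

Integrate (10) as before, using $\sigma_{jk}\ge s_\infty$ on the singular part of $P$, and average over $t$. For $j=\hat\jmath$, the $\Phi$ terms contribute at most zero. Hence, for every $k$,
$$D(P,Q_{\hat\jmath})\le\alpha D(P,Q_k)+\frac1n\sum_tPg_{t,\hat\jmath k}.\tag{11}$$
Take $R=B-s_\infty$ and all rates equal to $\sqrt\lambda/R$. Since (3) holds for all pairs at once, the last term is at most $3R\sqrt\lambda$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 4

Here $d(z,a)\asymp(\sqrt z-\sqrt a)^2$. For improper learning, take $\alpha=\kappa$ and the scores $\sigma_k$. For proper learning, take $\alpha=\kappa_p$ and run Lemma 6 with both families $\sigma_k$ and $\sigma_{jk}$.

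**A variance bound.** Let $\sigma$ be an admissible value of $\sigma_{jk}$, or of $\sigma_k$ with $j=k$. By (5), (9) and (10),
$$\sigma\cdot(r-z)\le\alpha d(z,q_k)+\alpha d(r,q_j)\qquad\text{for all }z\ge0.$$
Put $z=r(1-c\sigma)$, which is nonnegative for small $c$. Since $(\sqrt z-\sqrt r)^2\le c^2r\sigma^2$, we get
$$c\,r\sigma^2\le C\big[d(r,q_j)+d(r,q_k)+c^2r\sigma^2\big],$$
with $C$ independent of $c$. Taking $c$ small gives $r\sigma^2\le C[d(r,q_j)+d(r,q_k)]$.

For densities with respect to $P+\mu$, we have $p\le2r+2(\sqrt p-\sqrt r)^2$. Combining this with the boundedness of $\sigma$ and the triangle inequality for $h$ gives
$$Pg_t^2\le C\big[D(P,r_t)+D(P,Q_j)+D(P,Q_k)\big].$$

Let $k$ be an optimal index. Let $\eta$ and $\eta'$ be the rates of $\sigma_k$ and $\sigma_{\hat\jmath k}$. Substituting into (3), (6) and (11) gives
$$\bar D\le\alpha\,\mathrm{opt}+C\eta(\bar D+\mathrm{opt})+\lambda/\eta,$$
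$$D(P,Q_{\hat\jmath})\le\alpha\,\mathrm{opt}+C\eta'\big(\bar D+D(P,Q_{\hat\jmath})\big)+\lambda/\eta'.\tag{12}$$
For $\eta$ at most a small constant $\eta_0$, the first inequality becomes
$$\bar D\le(\alpha+C\eta)\,\mathrm{opt}+2\lambda/\eta.\tag{13}$$

**Part (a).** Set every rate to $c\gamma$. Then (13) gives the improper bound. Substituting (13) into (12) and rearranging gives the proper bound.

**Part (b).** Use one copy of each $\sigma_k$ for each rate $\eta_02^{-l}$, $0\le l\le\lceil\log_2n\rceil$. Then $\lambda\le C(\log(M/\delta)+\log\log n)/n$, and (13) holds for all these rates at once. One of them is within a factor 2 of $\min(\eta_0,\sqrt{\lambda/\mathrm{opt}})$. It gives
$$\bar D\le2\,\mathrm{opt}+C\sqrt{\lambda\,\mathrm{opt}}+C\lambda .$$
Taking square roots proves (b).

**Part (c).** Give each $\sigma_k$ the rate $\eta_0$, and give $\sigma_{jk}$ the rate $\min(\eta_0,\sqrt\lambda/h(Q_j,Q_k))$. Write
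$$o=h(P,Q_k),\qquad x=h(P,Q_{\hat\jmath}),\qquad\Delta=h(Q_{\hat\jmath},Q_k).$$
Then $o\le x$, and (13) gives $\bar D\le C(o^2+\lambda)$.

If $\Delta\le o/2$, then $x\le3o/2\le\sqrt{2+\sqrt2}\,o$, and we are done. Otherwise $x/3\le\Delta\le2x$, and (12) gives
$$x^2\le(2+\sqrt2)\,o^2+Cx\sqrt\lambda+C\lambda .$$
Solving this quadratic inequality proves (c). ∎

**Robust Hellinger testing.** In the problem of [15], $M=2$ and one of the two values $h^2(P,Q_j)$ is promised to be at least $\gamma$ times the other. The test must identify the closer hypothesis. A wrong output has $x\ge\sqrt\gamma\,o$ and $x\ge h(Q_1,Q_2)/2$. For $\gamma>2+\sqrt2$, part (c) excludes this with probability at least $1-\delta$ once
$$n\ge C_\gamma\log(1/\delta)/h^2(Q_1,Q_2).$$
By [15, Theorem 2], for each $\gamma<2+\sqrt2$ some pair cannot be tested with any finite sample size. So the optimal slack factor is exactly $2+\sqrt2$.
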